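# The scope and price of thermodynamically closed quantum measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermodynamically closed measurement process obeys the second and third laws when its apparatus starts in a full-rank state and its interaction is bistochastic. Mohammady and Buscemi proved that no informative outcome of such a process can preserve purity. We strengthen their no-go theorem to an inequality between the information an outcome carries and the impurity it creates. Its constant is optimal at low temperatures in every dimension, and at all temperatures for qubits. We then determine which instruments such processes can realise. The answer is governed by the linear spans of the Kraus operators, and the least apparatus cost is the value of a semidefinite program. Finally, we show that no effective criterion exists if the interaction must be unitary, because the problem is then undecidable.

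## I. Introduction: beyond the no-go theorem

Every state-update rule can be written as an interaction with an apparatus followed by the reading of a pointer. Whether thermodynamics allows that interaction and that apparatus is a separate question. Mohammady and Buscemi [1] addressed it by placing the whole process inside an adiabatic enclosure, where the second law makes the interaction bistochastic and the third law gives the apparatus state full rank. Their central result is that an operation realised in this way cannot preserve purity unless its outcome probability is independent of the input. This goes beyond earlier obstructions that rest on the third law [2, 3].

The theorem leaves three questions open. Ref. [1] notes that purity-preserving measurements can be approximated, but what does a given accuracy cost? Which other instruments are forbidden? And what changes if the interaction is unitary, as in the textbook model?

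The closest later work is that of Shahbeigi and Mohammady [4]. They characterise the channels allowed by two versions of the third law alone. When both laws are imposed they obtain necessary conditions: a channel must be rank non-decreasing and must have a strictly positive fixed state. Quantitative limits due to a mixed apparatus are known for readout accuracy [2, 5] and for cooling [6, 7], but they do not control the purity of a general state update. Unitary dilations with mixed environments were studied in Ref. [8]. For tracial environments they define the factorizable channels, which form a proper subset of the bistochastic ones [9–11].

### A. Summary of the main results

Let $d$ be the dimension of the system, and let $\kappa$ be the ratio of the largest to the smallest eigenvalue of the apparatus state. For a Gibbs state whose Hamiltonian has spectral width $W$, we have $\kappa=e^{\beta W}$.

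1. **A sharp trade-off (Theorem III.1).** Suppose that the mean impurity created by an informative outcome is at most $\epsilon<1$ times the variance of its probability. Then
$$\cosh\beta W\geqslant 1+d/\epsilon .$$
A unitary interaction with one qubit attains equality. The no-go theorem of Ref. [1] is the case $\epsilon=0$.

2. **A characterisation (Theorems IV.1 and IV.2).** An instrument can be realised to arbitrary accuracy at bounded $\kappa$ if and only if it has the same Kraus spaces as an instrument whose operations all send $\mathbb 1$ to multiples of $\mathbb 1$. We also give necessary and sufficient conditions for *exact* realisation. They cover all channels, all single operations, all instruments with two outcomes or with rational data, and all instruments when the apparatus may be infinite. The conditions of Ref. [4] turn out to be insufficient, and almost every Kraus space of dimension below $d$ is forbidden.

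3. **Undecidability (Theorem V.1).** No algorithm decides whether an instrument has a unitary model with a full-rank apparatus state.

## II. Preliminaries

### A. Operations and Kraus spaces

The system has a Hilbert space $\mathcal H_{\mathcal S}$ of finite dimension $d\geqslant2$. An *operation* is a completely positive (CP), trace non-increasing map $\Phi$ on the operators of $\mathcal H_{\mathcal S}$. Its *effect* is $\Phi^*(\mathbb 1)$, where $\Phi^*$ is the dual map. An effect is *trivial* if it is a multiple of $\mathbb 1$. A *channel* is a trace-preserving operation, and it is *bistochastic* if it is also unital.

Write $|K\rangle\!\rangle=\sum_iK|i\rangle\otimes|i\rangle$. The Choi operator [12] of $\Phi=\sum_aK_a\cdot K_a^*$ is $J(\Phi)=\sum_a|K_a\rangle\!\rangle\langle\!\langle K_a|$. We write $\Psi\leqslant\Phi$ if $\Phi-\Psi$ is CP, that is, if $J(\Psi)\leqslant J(\Phi)$.

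The *Kraus space* $\mathscr K(\Phi)=\operatorname{span}\{K_a\}$ corresponds to the support of $J(\Phi)$. Two CP maps therefore have the same Kraus space exactly when each is dominated by a multiple of the other. Kraus spaces have been used before to rule out mixed-unitary decompositions [13].

**Lemma II.1.** *If $\mathscr K(\Phi)=\mathscr K(\Psi)$, there are a basis $\{L_a\}$ of this space and numbers $w_a>0$ such that*
$$\Psi=\sum_aL_a\cdot L_a^*,\qquad \Phi=\sum_aw_a\,L_a\cdot L_a^* .$$
*If $\Psi\leqslant\Phi\leqslant\kappa\Psi$, then $1\leqslant w_a\leqslant\kappa$.*

*Proof.* On the common support, diagonalise $J(\Psi)^{-1/2}J(\Phi)J(\Psi)^{-1/2}=\sum_aw_a|e_a\rangle\langle e_a|$. Put $|L_a\rangle\!\rangle=J(\Psi)^{1/2}|e_a\rangle$. ∎

### B. Instruments and measurement processes

An *instrument* $\mathcal I=\{\mathcal I_x\}$ is a family of $N<\infty$ operations whose sum is a channel. We denote its effects by $E_x$. Inequalities between families of maps are meant outcome by outcome.

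A *measurement process* consists of an apparatus space $\mathcal H_{\mathcal A}$, a state $\xi$ on it, an interaction channel $\mathcal E$ on $\mathcal H_{\mathcal S}\otimes\mathcal H_{\mathcal A}$, and a pointer POVM $\{Z_x\}$ on $\mathcal H_{\mathcal A}$. It realises the instrument
$$\mathcal I_x(\rho)=\operatorname{tr}_{\mathcal A}\big[(\mathbb 1\otimes Z_x)\,\mathcal E(\rho\otimes\xi)\big].$$

**Definition 1.** A process is *consistent* if $\xi$ is strictly positive and $\mathcal E$ is bistochastic. Its *contrast* is $\lambda_{\max}(\xi)/\lambda_{\min}(\xi)$.

This is the criterion of Refs. [1, 4]. Ref. [1] also constrains the way the pointer is read, but shows that this constraint can be met for every pointer.

The apparatus is finite-dimensional unless we call it *possibly infinite*. In that case $\mathcal H_{\mathcal A}$ is separable, $\xi$ has trivial kernel, and $\mathcal E$ has countably many Kraus operators with $\sum_kT_k^*T_k=\sum_kT_kT_k^*=\mathbb 1$ in the strong topology. This includes all unitary interactions.

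**Definition 2.** A family $\mathcal M=\{\mathcal M_x\}$ of CP maps is *balanced* if $\mathcal M_x(\mathbb 1)=m_x\mathbb 1$ for every $x$ and $\sum_x\mathcal M_x^*(\mathbb 1)\propto\mathbb 1$. The numbers $m_x$ are its *weights*. A *balanced partner* of $\mathcal I$ is a balanced instrument $\mathcal B$ with $\mathscr K(\mathcal B_x)=\mathscr K(\mathcal I_x)$ for all $x$.

A non-zero balanced family becomes an instrument on division by $\sum_xm_x$. Hence $\mathcal I$ has a balanced partner if and only if
$$\kappa_*(\mathcal I):=\min\{\kappa:\ \mathcal I\leqslant\mathcal M\leqslant\kappa\,\mathcal I\ \text{ for some balanced }\mathcal M\}\tag{1}$$
is finite. Equation (1) is a semidefinite program. Its logarithm is a distance in Hilbert's projective metric [14], of the kind used as a resource measure in Ref. [15].

### C. Information and impurity

Let $d\psi$ be the unitarily invariant probability measure on pure states $\psi$. For a CP map $\Phi$ with $E=\Phi^*(\mathbb 1)$, define
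$$\operatorname{Imp}(\Phi)=\int\!d\psi\,\Big[(\operatorname{tr}\Phi(\psi))^2-\operatorname{tr}[\Phi(\psi)^2]\Big],\qquad \operatorname{Var}(E)=\int\!d\psi\,\Big(\operatorname{tr}[E\psi]-\frac{\operatorname{tr}E}{d}\Big)^2 .$$
The first quantity is the mean linear entropy of the posterior state, weighted by the squared outcome probability. It vanishes exactly when $\Phi$ preserves purity. The second vanishes exactly when $E$ is trivial. We shall use the standard identity
$$\int\!d\psi\,\operatorname{tr}[X\psi]\operatorname{tr}[Y\psi]=\frac{\operatorname{tr}X\operatorname{tr}Y+\operatorname{tr}[XY]}{d(d+1)} .\tag{2}$$
It gives $d^2(d+1)\operatorname{Var}(E)=d\operatorname{tr}[E^2]-(\operatorname{tr}E)^2$.

## III. The price of approximately purity-preserving measurements

We first extract the one consequence of consistency that we shall need.

**Lemma III.1.** *Let $\mathcal I$ be realised by a consistent process with a possibly infinite apparatus.*

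*(i) For each $x$ there is a CP map $\Psi_x$ with $\mathscr K(\Psi_x)=\mathscr K(\mathcal I_x)$ and $\Psi_x(\mathbb 1)\propto\mathbb 1$.*

*(ii) If the apparatus has finite dimension $n$ and contrast $\kappa$, then $t\mathcal B\leqslant\mathcal I\leqslant\kappa t\mathcal B$ for some $t>0$ and some balanced instrument $\mathcal B$ with weights $\operatorname{tr}[Z_x]/n$.*

*(iii) Suppose that $\xi\propto e^{-\beta H}$, that each $Z_x$ preserves the eigenspaces of $H$, and that the Kraus operators of $\mathcal E$ connect only eigenvalues of $H$ differing by at most $\Delta$. Then one can choose $\Psi_x\leqslant\mathcal I_x\leqslant e^{2\beta\Delta}\Psi_x$ in (i).*

*Proof.* Write $\xi=\sum_j\lambda_j|j\rangle\langle j|$, and let $T_k$ be Kraus operators of $\mathcal E$. Define the system operators $L^x_{ijk}=\langle i|(\mathbb 1\otimes\sqrt{Z_x})T_k|j\rangle$. Then
$$\mathcal I_x=\sum_{ijk}\lambda_j\,L^x_{ijk}\cdot L^{x*}_{ijk},\qquad \sum_{jk}L^x_{ijk}L^{x*}_{ijk}=\langle i|Z_x|i\rangle\,\mathbb 1,$$
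where the second identity follows from the unitality of $\mathcal E$. For any summable $\mu_i>0$, the map
$$\Psi_x=\sum_{ijk}\mu_i\,L^x_{ijk}\cdot L^{x*}_{ijk}$$
has the properties in (i).

For (ii), take $\mu_i=1/n$. The resulting family $\mathcal B$ is the instrument realised when $\xi$ is replaced by $\mathbb 1/n$. It satisfies $n\lambda_{\min}\mathcal B\leqslant\mathcal I\leqslant n\lambda_{\max}\mathcal B$.

For (iii), use an eigenbasis of $H$ and take $\mu_i=e^{-\beta\Delta}\lambda_i$. Whenever $L^x_{ijk}\neq0$, we have $\mu_i\leqslant\lambda_j\leqslant e^{2\beta\Delta}\mu_i$. ∎

Now set
$$\alpha=\frac{(\kappa-1)^2}{2\kappa}=\cosh(\ln\kappa)-1,\qquad c(d,\kappa)=\max\Big\{\alpha,\ \frac{\alpha+d}{2}\Big\}.$$

**Lemma III.2.** *Let $\Psi\leqslant\Phi\leqslant\kappa\Psi$ be CP maps with $\Psi(\mathbb 1)\propto\mathbb 1$, and let $E=\Phi^*(\mathbb 1)$. Then $d\operatorname{Var}(E)\leqslant c(d,\kappa)\operatorname{Imp}(\Phi)$.*

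*Proof.* Let $\{|i\rangle\}$ be an eigenbasis of $\Phi(\mathbb 1)$, with eigenvalues $s_i$, and put $G_{ij}=\Phi^*(|j\rangle\langle i|)$. Then
$$\langle i|\Phi(\psi)|j\rangle=\operatorname{tr}[G_{ij}\psi],\qquad \operatorname{tr}G_{ij}=s_i\delta_{ij},\qquad \sum_iG_{ii}=E .$$
With $\|\cdot\|_2$ the Hilbert–Schmidt norm, define
$$D=\sum_{i\neq j}\big(s_is_j-\|G_{ij}\|_2^2\big),\qquad O=\sum_{i\ne j}\operatorname{tr}[G_{ii}G_{jj}]\geqslant0 .$$
Equation (2) gives
$$d(d+1)\operatorname{Imp}(\Phi)=D+O.\tag{3}$$
Since $G_{ii}\geqslant0$, we have $\operatorname{tr}[E^2]\leqslant\sum_is_i^2+O$. Therefore
$$d^2(d+1)\operatorname{Var}(E)\leqslant\sum_{i<j}(s_i-s_j)^2+d\,O.\tag{4}$$

We bound the sum in (4) by the argument behind Wielandt's inequality [16]. Take $L_a$ and $w_a$ from Lemma II.1, fix $i\neq j$, and set
$$u_a=\|L_a^*|i\rangle\|,\qquad v_a=\|L_a^*|j\rangle\|,\qquad z=\sum_aw_au_av_a .$$
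Then $s_i=\sum_aw_au_a^2$ and $s_j=\sum_aw_av_a^2$, and the triangle inequality gives $\|G_{ij}\|_2\leqslant z$. Moreover $\sum_au_a^2=\sum_av_a^2$, because $\Psi(\mathbb 1)\propto\mathbb 1$.

Let $h=2\kappa/(\kappa+1)$ and $\theta=(\kappa-1)/(\kappa+1)$. For $1\leqslant w\leqslant\kappa$ we have $|w-h|\leqslant\theta w$. By the Cauchy–Schwarz inequality,
$$|s_i-s_j|=\Big|\sum_a(w_a-h)(u_a^2-v_a^2)\Big|\leqslant\theta\sum_aw_a|u_a-v_a|(u_a+v_a)\leqslant\theta\sqrt{(s_i+s_j)^2-4z^2}.$$
Square this, and use $(s_i+s_j)^2=(s_i-s_j)^2+4s_is_j$ and $4\theta^2/(1-\theta^2)=2\alpha$. The result is
$$(s_i-s_j)^2\leqslant2\alpha\big(s_is_j-\|G_{ij}\|_2^2\big).$$
The right side of (4) is thus at most $\alpha D+dO$.

Next we show that $O\leqslant D$, which is an instance of a trace inequality of Kittaneh and Lin [17]. For $i\neq j$, apply $\Phi^*\otimes\Phi^*$ to $|\chi\rangle\langle\chi|$, where $|\chi\rangle=|ij\rangle+|ji\rangle$. The result is positive, so its trace against $\mathbb 1-\mathrm{SWAP}$ is non-negative:
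$$2\big(s_is_j-\operatorname{tr}[G_{ii}G_{jj}]-\|G_{ij}\|_2^2\big)\geqslant0 .$$
Summing over $i\neq j$ gives $O\leqslant D$.

Finally, $0\leqslant O\leqslant D$ implies $\alpha D+dO\leqslant c(d,\kappa)(D+O)$. Together with (3) and (4), this proves the claim. ∎

We can now state the first main result.

**Theorem III.1 (Information–impurity trade-off).** *If $\mathcal I$ is realised by a consistent process of contrast $\kappa$, then every outcome satisfies*
$$\operatorname{Imp}(\mathcal I_x)\ \geqslant\ \frac{d}{c(d,\kappa)}\operatorname{Var}(E_x).\tag{5}$$
*In each of the cases $\alpha\geqslant d$, $d=2$ and $\kappa=1$, a process with a unitary interaction attains equality with a non-trivial effect. Under the hypotheses of Lemma III.1(iii), inequality (5) holds with $\kappa=e^{2\beta\Delta}$, however large the apparatus is.*

*Proof.* The inequalities follow from Lemmas III.1 and III.2, so it remains to give the examples.

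Suppose that $\alpha\geqslant d$. Take a projection $P\neq0,\mathbb 1$ and an angle $0\leqslant\varphi<\pi/4$, and set
$$K_0=\cos\varphi\,P+\sin\varphi\,P^\perp,\qquad K_1=\sin\varphi\,P+\cos\varphi\,P^\perp .$$
Use a qubit apparatus in the state $\operatorname{diag}(p,1-p)$ with $p=\kappa/(\kappa+1)$. Let the interaction be the unitary
$$K_0\otimes\mathbb 1+K_1\otimes(|1\rangle\langle0|-|0\rangle\langle1|),$$
and let $Z_x=|x\rangle\langle x|$. Then $\mathcal I_0=pK_0\cdot K_0+(1-p)K_1\cdot K_1$.

With $y=\operatorname{tr}[P\psi]$, the integrand of $\operatorname{Imp}(\mathcal I_0)$ is $2p(1-p)\cos^2(2\varphi)\,y(1-y)$. The effect $E_0$ is $(2p-1)\cos(2\varphi)P$ plus a multiple of $\mathbb 1$. Equation (2) gives $\int d\psi\,y(1-y)=d\operatorname{Var}(P)$, so
$$\frac{d\operatorname{Var}(E_0)}{\operatorname{Imp}(\mathcal I_0)}=\frac{(2p-1)^2}{2p(1-p)}=\alpha=c(d,\kappa).$$

In the remaining cases $\alpha<d$. Swap the system with an apparatus of dimension $d$, and let $Z_0$ be a rank-one projection. Then $\mathcal I_0(\psi)=\operatorname{tr}[Z_0\psi]\,\xi$, and the same ratio equals $(d-1)/(2-2\operatorname{tr}[\xi^2])$. This is $d/2$ when $\kappa=1$, and $(\alpha+2)/2$ when $d=2$. ∎

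If $\operatorname{Imp}(\mathcal I_x)\leqslant\epsilon\operatorname{Var}(E_x)$ with $\epsilon<1$ and $E_x$ non-trivial, then (5) forces $c(d,\kappa)\geqslant d/\epsilon>d$. Hence $c(d,\kappa)=\alpha$, which gives the bound stated in Section I.A. The first example attains that bound for every $\epsilon\in(0,1)$.

## IV. Characterisation of thermodynamically consistent instruments

### A. Finite apparatus

The following construction is a converse to Lemma III.1(ii).

**Lemma IV.1.** *Let $\mathcal B$ be a balanced instrument with rational weights $q_x$, and let $\mathcal I$ be an instrument with $t\mathcal B\leqslant\mathcal I\leqslant\kappa t\mathcal B$ for some $t>0$. For every $\kappa'>\kappa$, $\mathcal I$ is realised by a consistent process with a projective pointer and contrast at most $\kappa'$. If $\mathcal I=\mathcal B$, contrast $1$ suffices.*

*Proof.* Suppose that the $nq_x$ are integers and that $\mathcal T^1,\dots,\mathcal T^n$ are instruments with $\sum_j\mathcal T^j=n\mathcal B$. Choose mutually orthogonal projections $Z_x$ of rank $nq_x$ on $\mathbb C^n$, and define
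$$\mathcal E(X)=\sum_{j=1}^n\ \sum_{x:\,q_x>0}\mathcal T^j_x\big(\langle j|X|j\rangle\big)\otimes\frac{Z_x}{nq_x}.$$
This map preserves the trace, because each $\mathcal T^j$ is an instrument and $\mathcal T_x^j=0$ when $q_x=0$. It is unital, because $\sum_j\mathcal T^j_x(\mathbb 1)=nq_x\mathbb 1$. With $\xi=\sum_j\lambda_j|j\rangle\langle j|$, the process realises $\sum_j\lambda_j\mathcal T^j$.

Taking traces in the hypothesis gives $t\leqslant1\leqslant\kappa t$. If $t=1$, then $\mathcal I=\mathcal B$, and we take $\mathcal T^j=\mathcal B$ and $\lambda_j=1/n$.

Otherwise $\mathcal P=(\mathcal I-t\mathcal B)/(1-t)$ is an instrument, and
$$a\mathcal P\leqslant\mathcal B\quad\text{with}\quad a=\frac{1-t}{(\kappa-1)t}\in(0,1].$$
For $n$ large, choose an integer $l$ with $0<l<an$. Then $\mathcal Q=(n\mathcal B-l\mathcal P)/(n-l)$ is an instrument. Set
$$(\mathcal T^j,\lambda_j)=\begin{cases}\big(\mathcal P,\ t/n+(1-t)/l\big),& j\leqslant l,\\ \big(\mathcal Q,\ t/n\big),& j>l.\end{cases}$$
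The process realises $t\mathcal B+(1-t)\mathcal P=\mathcal I$. Its contrast is $1+(\kappa-1)an/l$, which tends to $\kappa$ as $l/n\to a$. ∎

Call an instrument *rational* if the entries of its Choi operators lie in $\mathbb Q+i\mathbb Q$.

**Theorem IV.1.** *Let $\mathcal I$ be an instrument.*

*(i) $\mathcal I$ is a limit of instruments realised by consistent processes of contrast at most $\kappa$ if and only if $\kappa_*(\mathcal I)\leqslant\kappa$.*

*(ii) $\mathcal I$ is realised exactly by a consistent process with commuting pointer effects if and only if it has a balanced partner with rational weights. For $N\leqslant2$ this covers all pointers.*

*(iii) A rational $\mathcal I$ is realised exactly by some consistent process if and only if $\kappa_*(\mathcal I)<\infty$. In that case $\kappa_*(\mathcal I)$ is the infimum of the contrasts of such processes.*

*Proof.* (i) By Lemma III.1(ii), every instrument realised with contrast at most $\kappa$ has $\kappa_*\leqslant\kappa$. This condition is closed, because the families $\mathcal M$ in (1) then range over a bounded set.

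For the converse, note that adding small multiples $\eta_x\operatorname{id}$ of the identity channel, with $\eta_x\geqslant 0$, keeps a family balanced and can make its weights rational. If $\kappa=1$, then $\mathcal I$ is itself balanced. We perturb it in this way, normalise, and apply Lemma IV.1.

If $\kappa>1$, let $\mathcal M$ be feasible in (1). Let $\mathcal D_x(\rho)=\operatorname{tr}[\rho]\,\mathbb 1/(Nd)$, which is a balanced instrument with strictly positive Choi operators. For $0<\delta<1$, put
$$\mathcal I'=(1-\delta)\mathcal I+\delta\mathcal D,\qquad\mathcal M'=(1-\delta)\mathcal M+\delta\sqrt\kappa\,\mathcal D .$$
The inequalities $J(\mathcal I'_x)<J(\mathcal M'_x)<\kappa J(\mathcal I'_x)$ are strict. They therefore survive a small decrease of $\kappa$ and a small perturbation that makes the weights of $\mathcal M'$ rational. By Lemma IV.1, $\mathcal I'$ is realised with contrast at most $\kappa$. Now let $\delta\to0$.

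(ii) Sufficiency is Lemma IV.1. For necessity, diagonalise the pointer as $Z_x=\sum_iz_{xi}|i\rangle\langle i|$. Replace the stochastic matrix $(z_{xi})$ by a rational stochastic matrix with the same zero entries. Each new pointer effect has the same support as the old one, so the Kraus spaces of the realised instrument do not change. Lemma III.1(ii), applied to the new process, gives a partner with rational weights. When $N\leqslant 2$, the pointer effects commute automatically.

(iii) Lemma III.1(ii) gives necessity and shows that every contrast is at least $\kappa_*$. For the converse, consider tuples of Hermitian operators that are supported on the supports of the $J(\mathcal I_x)$ and satisfy the linear balance equations. They form a real vector space defined by rational equations, so its rational points are dense. Approximating an optimiser of (1) gives, for any small $\delta>0$, a balanced $\mathcal M'$ with rational weights and
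$$(1-\delta)\mathcal I\leqslant\mathcal M'\leqslant(\kappa_*+\delta)\mathcal I .$$
Lemma IV.1 completes the proof. ∎

In particular, we can characterise the operations that Ref. [4] calls fully consistent with thermodynamics.

**Corollary IV.1.** *An operation $\Phi$ with effect $E$ belongs to an instrument realised by a consistent process if and only if there is an operation $\Psi$ with*
$$\mathscr K(\Psi)=\mathscr K(\Phi),\qquad \Psi(\mathbb 1)\in\mathbb Q\,\mathbb 1,\qquad\ker\big(\mathbb 1-\Psi^*(\mathbb 1)\big)=\ker(\mathbb 1-E).$$
*A channel is realised by a consistent process if and only if it has the same Kraus space as a bistochastic channel.*

*Proof.* For necessity, merge the other outcomes into one operation $\Phi'$. Theorem IV.1(ii) gives a partner $\{\Psi,\Psi'\}$ with rational weights. The kernel of an effect is the common kernel of the corresponding Kraus operators. So $\mathscr K(\Psi')=\mathscr K(\Phi')$ implies the third condition.

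For sufficiency, complete $\Phi$ to an instrument with $\rho\mapsto\operatorname{tr}[(\mathbb 1-E)\rho]\,\mathbb 1/d$, and complete $\Psi$ in the same way. Both added operations have Kraus space $\{K:\ker K\supseteq\ker(\mathbb 1-E)\}$. The second instrument is thus a balanced partner of the first, with rational weights. The statement for channels is the case $E=\mathbb 1$. ∎

**Remark IV.1.** The two conditions of Ref. [4] are not sufficient, even for a qubit. For $0<u<v<\pi/2$, consider the channel with Kraus operators
$$K_1=\operatorname{diag}(\cos u,\cos v),\qquad K_2=\sin v\,|0\rangle\langle1|+\sin u\,|1\rangle\langle0| .$$
It is rank non-decreasing, because $K_1$ is invertible, and it fixes $\operatorname{diag}(\sin^2v,\sin^2u)>0$. The four products $K_a^*K_b$ are linearly independent, so no other channel has the same Kraus space. Since the channel is not unital, Corollary IV.1 forbids it.

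**Remark IV.2.** Rationality cannot be dropped from Theorem IV.1(ii). For $0<\gamma_0,\gamma_1<1$, let $\Psi_0$ have Kraus operators
$$L_1=\operatorname{diag}(1,\sqrt{1-\gamma_0}),\qquad L_2=\sqrt{\gamma_0}\,|1\rangle\langle0| .$$
Define $\Psi_1$ in the same way from $\gamma_1$, with the two basis vectors exchanged. The products $L_aL_b^*$ are linearly independent, so each $\Psi_x$ is the only unital CP map with its Kraus space. The family $\{q_0\Psi_0,q_1\Psi_1\}$ is an instrument exactly when $q_0+q_1=1$ and $q_0\gamma_0=q_1\gamma_1$. It is then its own unique balanced partner. If $\gamma_0/\gamma_1$ is irrational, it has $\kappa_*=1$ but no exact consistent realisation with a finite apparatus.

The next result gives the cost of approximating an instrument that has no balanced partner.

**Corollary IV.2.** *Suppose that $\kappa_*(\mathcal I)=\infty$. Let $\varepsilon(\kappa)$ be the infimum of $\sum_x\|J(\mathcal I_x)-J(\mathcal I'_x)\|_1$ over instruments $\mathcal I'$ realised by consistent processes of contrast at most $\kappa$. There are constants $c_1,c_2>0$, depending only on $\mathcal I$, such that for all $\kappa\geqslant1$*
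$$c_1\kappa^{-2}\leqslant\varepsilon(\kappa)\leqslant c_2\kappa^{-1}.$$
*If some $\mathcal I_x$ preserves purity and has a non-trivial effect, then $\varepsilon(\kappa)=\Theta(1/\kappa)$.*

*Proof.* Take $\mathcal D$ as above. Then $\mathcal I\leqslant R\mathcal D$ with $R=Nd^2$. For $t=R/(\kappa-1+R)$, the instrument $\mathcal I'=(1-t)\mathcal I+t\mathcal D$ satisfies $t\mathcal D\leqslant\mathcal I'\leqslant\kappa t\mathcal D$. Theorem IV.1(i) gives $\varepsilon(\kappa)\leqslant2dt\leqslant 2dR/\kappa$.

For the lower bound, let $J=\bigoplus_xJ(\mathcal I_x)$, with support projection $\Pi$. The positive block-diagonal operators with support exactly $\Pi$ form a relatively open convex set. By assumption, this set does not meet the subspace defined by the balance equations. The separation theorem [18, Theorem 11.2] then gives a Hermitian $\Omega$ of norm one that is orthogonal to the subspace and pairs strictly positively with every member of the set. Thus $\Pi\Omega\Pi\geqslant0$ and $g:=\operatorname{tr}[\Omega J]>0$.

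Let $\mathcal I'$ be realised with contrast at most $\kappa$, and let its Choi operator $J'$ satisfy $\|J'-J\|_1=\varepsilon$. By Lemma III.1(ii), there is a balanced $M$ with $J'\leqslant M\leqslant\kappa J'$. Hence $\operatorname{tr}M\leqslant\kappa d$ and $\operatorname{tr}[\Pi^\perp M]\leqslant\kappa\varepsilon$. Write $\Omega=\Pi\Omega\Pi+\Pi^\perp\Omega+\Pi\Omega\Pi^\perp$ and apply Cauchy–Schwarz to the last two terms:
$$0=\operatorname{tr}[\Omega M]\geqslant g-\varepsilon-2\kappa\sqrt{d\varepsilon}.$$
Therefore $\varepsilon\geqslant\min\{g/2,\ g^2/(16d\kappa^2)\}$.

For the last claim, note that $\operatorname{Imp}$ and $\operatorname{Var}$ are polynomials in the Choi operator. They are therefore Lipschitz on the set of operations, with some constant $C$. Applying (5) to $\mathcal I'_x$ gives
$$d\,(\operatorname{Var}(E_x)-C\varepsilon)\leqslant c(d,\kappa)\,C\varepsilon .$$
Since $c(d,\kappa)\leqslant(\kappa+d)/2$, the claim follows. ∎

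### B. Possibly infinite apparatus

With an infinite apparatus, both the rationality condition and the coupling between outcomes disappear.

**Theorem IV.2.** *An instrument is realised by a consistent process with a possibly infinite apparatus if and only if each of its non-zero operations has the same Kraus space as a unital CP map.*

*Proof.* Necessity is Lemma III.1(i). For sufficiency, discard the zero operations. By Lemma II.1 we may write
$$\mathcal I_x=\sum_aw_{xa}L_{xa}\cdot L_{xa}^*,\qquad\sum_aL_{xa}L_{xa}^*=\mathbb 1,\qquad w_{xa}>0 .$$
For integers $i,j\geqslant0$, let $t^{xa}_{ij}$ be the length of $[i,i+1)\cap[jw_{xa},(j+1)w_{xa})$. Then $\sum_it^{xa}_{ij}=w_{xa}$ and $\sum_jt^{xa}_{ij}=1$.

Take two orthonormal bases $\{|j\rangle\}$ and $\{|x,i\rangle\}$ of an infinite-dimensional separable space, and define the Kraus operators
$$T_{xaij}=\sqrt{t^{xa}_{ij}}\ L_{xa}\otimes|x,i\rangle\langle j| .$$
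The first sum rule gives $\sum T^*T=\mathbb 1$, and the second gives $\sum TT^*=\mathbb 1$. With $Z_x=\sum_i|x,i\rangle\langle x,i|$, the process realises $\mathcal I$ for every $\xi$. ∎

**Corollary IV.3.** *For consistent processes with a possibly infinite apparatus, the following hold.*

*(i) No realised operation with a non-trivial effect preserves purity.*

*(ii) For $1\leqslant k<d$, the $k$-dimensional Kraus spaces of realised operations form a set of measure zero in the Grassmannian.*

*Proof.* (i) After rescaling, the map $\Psi_x$ of Lemma III.1(i) satisfies the hypothesis of Lemma III.2 for some finite $\kappa$.

(ii) Every such space has a basis with $\sum_{a=1}^kL_aL_a^*=\mathbb 1$. These bases form an open subset of a Stiefel manifold of real dimension $2kd^2-d^2$. The group $U(k)$ acts freely on them without changing their span. The allowed spaces therefore lie in a smooth image of a manifold of dimension $2kd^2-d^2-k^2$. The Grassmannian has dimension $2kd^2-2k^2$, which is larger when $k<d$. ∎

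## V. Unitary measurement processes

By Theorem IV.1(iii), consistency of a rational instrument is a semidefinite feasibility problem. It is therefore decidable by Tarski's procedure [19]. We now show that decidability is lost when the interaction must be unitary.

The idea of encoding group presentations into quantum realisability problems comes from Slofstra's work on nonlocal games [20]. Factorizable channels are closely related to such games [10]. Here the apparatus state need not be tracial, and we give a direct reduction that uses only its strict positivity.

**Definition 3.** A *table* is a finite set $\mathsf G$ with a distinguished element $e$, together with a set $\mathsf T\subseteq\mathsf G^3$. We require every $(a,b,c)\in\mathsf T$ to satisfy
$$b=e\iff a=c,\qquad a=e\iff b=c.\tag{6}$$
The table *embeds* in a group if there is an injection $f$ of $\mathsf G$ into that group with $f(e)=1$ and $f(a)f(b)=f(c)$ for all $(a,b,c)\in\mathsf T$.

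We use three results from group theory.

- It is undecidable whether a word in a finitely presented group is non-trivial (Novikov and Boone [21]).
- It is undecidable whether such a word has a non-trivial image in some finite group (Slobodskoi [22]).
- In a finitely generated group of complex matrices, every finite subset is mapped injectively by some homomorphism to a finite group (Malcev [23]).

The next lemma is a standard argument going back to Evans [24].

**Lemma V.1.** *It is undecidable whether a table embeds in some group. It is also undecidable whether it embeds in some finite group.*

*Proof.* Fix a finite presentation and a word $u$. Let $\mathsf W$ consist of the empty word $\varnothing$, the generators and their inverses, and all prefixes of $u$ and of the relators. Form the triples $(v,s,vs)$ for each prefix $vs$ with last letter $s$, the triples $(s,s^{-1},\varnothing)$ for each generator $s$, and the triples $(r,\varnothing,\varnothing)$ for each relator $r$.

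The maps from $\mathsf W$ to a group that respect these triples and send $\varnothing$ to $1$ are exactly those induced by homomorphisms of the presented group. There are finitely many partitions of $\mathsf W$ that separate $u$ from $\varnothing$. The word $u$ has a non-trivial image in some (finite) group if and only if, for one of these partitions, the quotient triples embed in a (finite) group. Quotients that violate (6) embed in no group and can be discarded. An algorithm for tables would thus contradict Ref. [21] or Ref. [22]. ∎

Given a table and operators $Y=(Y_g)_{g\in\mathsf G}$ on an apparatus, define
$$U(Y)=\bigoplus_{g\in\mathsf G}Y_g\ \oplus\bigoplus_{(a,b,c)\in\mathsf T}\frac15\begin{pmatrix}3Y_e&4Y_b\\4Y_a&-3Y_c\end{pmatrix}=:\sum_{g\in\mathsf G}A_g\otimes Y_g .$$
The $A_g$ are rational matrices of size $|\mathsf G|+2|\mathsf T|$. Their $1\times1$ blocks show that they are linearly independent.

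Let $\Phi_{\mathsf T}=\sum_gA_g\cdot A_g^*$. The operators $\sum_gA_g^*A_g$ and $\sum_gA_gA_g^*$ have unit diagonal. In the block of $(a,b,c)$, their off-diagonal entries are $\frac{12}{25}(\delta_{eb}-\delta_{ac})$ and $\frac{12}{25}(\delta_{ea}-\delta_{bc})$ respectively. These vanish by (6), so $\Phi_{\mathsf T}$ is a bistochastic channel.

**Lemma V.2.** *The channel $\Phi_{\mathsf T}$ is realised by a consistent unitary process with a finite apparatus if and only if the table embeds in a finite group. It is so realised with a possibly infinite apparatus if and only if the table embeds in some group.*

*Proof.* Suppose first that $Y_e=\mathbb 1$. Multiplying out the blocks shows that $U(Y)$ is unitary if and only if every $Y_g$ is unitary and $Y_aY_b=Y_c$ for all $(a,b,c)\in\mathsf T$. Also,
$$\operatorname{tr}_{\mathcal A}\big[U(Y)(\rho\otimes\xi)U(Y)^*\big]=\sum_{g,h}\operatorname{tr}[Y_g\xi Y_h^*]\,A_g\rho A_h^* .$$
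By the linear independence of the $A_g$, this map equals $\Phi_{\mathsf T}$ if and only if
$$\operatorname{tr}[Y_g\xi Y_h^*]=\delta_{gh}.\tag{7}$$

Let $f$ embed the table in a group $\Gamma$, which we may take to be finitely generated. Let $Y_g$ be left translation by $f(g)$ on $\ell^2(\Gamma)$. Then $U(Y)$ is unitary, and (7) holds for every strictly positive $\xi$ that is diagonal in the group basis. The apparatus is finite if $\Gamma$ is.

Conversely, let a unitary $U$ and a strictly positive $\xi=\sum_j\lambda_j|j\rangle\langle j|$ realise $\Phi_{\mathsf T}$. The operators $\sqrt{\lambda_j}\,\langle i|U|j\rangle$ are Kraus operators of $\Phi_{\mathsf T}$, and no $\lambda_j$ vanishes. Hence every block $\langle i|U|j\rangle$ lies in $\operatorname{span}\{A_g\}$. It follows that $U=U(Y)$, where $Y_g$ is the block of $U$ at the $1\times1$ position $g$.

Each $Y_g$ is a direct summand of $U$ and is therefore unitary. Replacing $U$ by $(\mathbb 1\otimes Y_e^*)U$ leaves the channel unchanged, so we may assume $Y_e=\mathbb 1$. The $Y_g$ then satisfy the relations of the table, and they are distinct by (7). So the table embeds in the group they generate. If the apparatus is finite, Malcev's theorem gives an embedding in a finite group. ∎

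**Theorem V.1.** *No algorithm decides whether a rational instrument is realised by a consistent process with a unitary interaction. This holds both for finite and for possibly infinite apparatuses. It remains true for balanced instruments that measure a two-outcome projective observable.*

*Proof.* Add a qubit to the system, and define
$$\mathcal I_x=\Phi_{\mathsf T}\otimes\mathcal R_x,\qquad\mathcal R_x(\rho)=\langle x|\rho|x\rangle\,\mathbb 1/2,\qquad x=0,1 .$$
This instrument is rational and balanced, and its effects are $\mathbb 1\otimes|x\rangle\langle x|$.

The instrument $\mathcal R$ is realised by a swap with a maximally mixed qubit. So a consistent unitary process for $\Phi_{\mathsf T}$ yields one for $\mathcal I$. Conversely, take such a process for $\mathcal I$. Prepare the added qubit in the state $\mathbb 1/2$, count it as part of the apparatus, and ignore the pointer. This gives a consistent unitary process for $\Phi_{\mathsf T}$. The theorem now follows from Lemmas V.1 and V.2. ∎

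**Corollary V.1.** *No computable function of a rational instrument bounds the least apparatus dimension of a consistent unitary process realising it, whenever a finite one exists.*

*Proof.* For a fixed apparatus dimension, existence of the process is a first-order statement over the reals and is decidable [19]. A computable bound would therefore contradict Theorem V.1. ∎

## VI. Discussion

The no-go theorem of Ref. [1] is one case of a general constraint. A full-rank apparatus state can reweight the Kraus operators that an interaction provides, but it cannot remove any of them. A bistochastic interaction provides a balanced family. Theorems IV.1 and IV.2 show that, apart from an arithmetic condition on exact finite realisations, there is no further obstruction. An instrument with a balanced partner can be approximated arbitrarily well at a fixed cost. For any other instrument, reaching error $\varepsilon$ requires $\beta W=\Theta(\ln(1/\varepsilon))$.

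The choice between bistochastic and unitary interactions does not affect the optimal low-temperature trade-off, since a unitary process attains it. It is decisive for exact realisability. Every instrument used in Theorem V.1 has a bistochastic process with a maximally mixed apparatus, yet no algorithm can tell which of them have a unitary one.

Three points remain open. We have not determined the best constant in (5) when $d\geqslant3$ and $0<\alpha<d$. For exact realisation with a finite apparatus, Theorem IV.1 leaves one case undecided: non-commuting pointers for instruments with at least three outcomes that have balanced partners, but none with rational weights. Finally, Theorem V.1 concerns exact realisation and systems of unbounded dimension, and we have not treated its approximate or fixed-dimension versions.
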